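\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dul}{\mathcal{D}}
\newcommand{\fol}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Cyclicity of slow-fast Darboux systems]{A simple proof of the finite
cyclicity of quadratic slow-fast Darboux systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a simple proof of the theorem of Bobie\'nski and Gavrilov that the
closed period annulus of the quadratic slow-fast Darboux system with a
two-saddle loop has cyclicity bounded independently of the singular parameter.
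\end{abstract}
\maketitle

\section{Introduction}

Let $\fol_\ep$, $\ep>0$, be the plane foliation with the Darboux first
integral $(y-x^2)^\ep(1-y)$. The region $\bar\Pi=\{x^2\le y\le1\}$ is the
closure of a period annulus, and its boundary is a loop through two saddles.
As $\ep\to0$ the parabola becomes a curve of singular points and the center
falls on its vertex. Bobie\'nski and Gavrilov \cite{bg} proved that the number
$Z(\ep)$ of limit cycles born from $\bar\Pi$ in a polynomial deformation is
bounded independently of $\ep$. This note gives a simpler proof of their
theorem.

The question belongs to the finite cyclicity approach to Hilbert's 16th
problem \cite{rous}. Its first order version, on zeros of pseudo-Abelian
integrals, was settled by Bobie\'nski, Marde\v si\'c and Novikov \cite{bmn}.
Huzak \cite{huz} studied the cycles near the vertex in other parameter
regimes. A recent preprint \cite{oai} claims a uniform bound for all
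polynomial fields of a given degree. That far more general statement would
imply the theorem, and we make no use of it.

The difficulty is that the two Dulac maps, whose difference detects the limit
cycles, are analytic neither at the loop nor at $\ep=0$. In \cite{bg} they are
continued to a complex domain by describing the integrable leaves as double
coverings and computing the isoclines of the first integral. The local theory
of \cite{gav1,gav2} is invoked at the saddles. The argument principle then
leads to the fixed points of the holonomy of a figure eight loop. This covers
small and large $\ep$, and the remaining values are referred to Gavrilov's
theorem on two-saddle loops \cite{gav2}.

The proof below needs none of these steps and treats all $\ep$ together. It
rests on three observations.
\begin{itemize}
\item In one chart, which reaches all the way to the saddle, the perturbed
system is within about one percent of $\dot\xi=1-\xi^2$, $\dot t=-2\xi$,
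whatever $\ep\in(0,1]$ is. Two crude estimates then continue the Dulac map.
\item The intermediate value theorem on a half circle shows exactly where this
map is real. By a scaling, these curves form one subanalytic family.
\item By the maximum principle, it suffices to count the components of a set
built from these curves and two circular arcs. We never need to know how the
curves meet, or whether they coincide.
\end{itemize}

Several ideas are borrowed. Counting real zeros through an imaginary part is
Petrov's method \cite{pet}, carried over to Dulac maps in
\cite{gav1,gav2,bg}, and our domain is essentially the upper half of the one
in \cite{bg}. Gavrilov \cite[proof of Lemma 2]{gav1} noticed that the real
locus of a Dulac map is the image of a real segment under half a turn around
the saddle. The rescaling and the variable $\xi$ come from the blow-up of
\cite{bmn}, and the exchange of $\ep$ with $1/\ep$ from \cite{bg}. Logarithmic
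charts are standard \cite{ily}. So is the counting of nodal domains, see
\cite{ale}, and \cite{bklnz} for a recent application to real zeros.

\section{Statement of the result}

Put $P_0=y-x^2$, $P_1=1-y$ and consider
\[
\fol_{\ep,\delta}:\quad \ep P_1\,dP_0+P_0\,dP_1+P\,dx+Q\,dy=0 .
\]
The coefficients of the real polynomials $P,Q$ are analytic in
$\delta\in(\bbR^N,0)$ and vanish at $\delta=0$. Let $d$ be a bound for their
degrees (one exists by Baire's theorem). The cyclicity $Z(\ep)$ is the least
$k\le\infty$ such that some neighborhood of $\bar\Pi$ contains at most $k$
limit cycles of $\fol_{\ep,\delta}$ for all small $\delta$. As in \cite{bg},
$\ep$ is fixed while $\delta\to0$.

\begin{theorem}[Bobie\'nski and Gavrilov]\label{th:main}
There is a finite constant, depending only on $d$, which bounds $Z(\ep)$ for
all $\ep>0$.
\end{theorem}

Besides textbook facts on differential equations and harmonic functions, we
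use three classical results.

\smallskip
(A) The local separatrices of a hyperbolic saddle in an analytic family of
plane fields are analytic curves, which depend analytically on the parameters
(Briot and Bouquet, see \cite[Appendice II]{mm}).

\smallskip
(B) Periodic orbits and nondegenerate centers have finite cyclicity in
analytic families \cite{fp}, \cite[Chapter 4]{rous}.

\smallskip
(C) Start from the semialgebraic sets and the graphs of analytic functions
restricted to compact semialgebraic subsets of their domains. The sets
obtained by Boolean operations, products and projections are called globally
subanalytic. Call a collection of subsets of $\bbC=\bbR^2$ \emph{tame} if all
its members occur among the fibers of one globally subanalytic subset of some
$\bbR^k\times\bbR^2$. Then tameness is preserved by taking pairwise unions and
intersections, complements, closures and connected components. The members of
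a tame collection are locally path connected and have a bounded number of
components. This follows from Gabrielov's theorem \cite{gab} and cell
decomposition, see \cite{dm,vdd}.

\section{The rescaled foliation, where $0\le\ep\le1$}

\subsection{Reduction to a compact family}
The polynomial involution $(x,y)\mapsto(x,1+x^2-y)$ exchanges $P_0$ and $P_1$.
It preserves $\bar\Pi$, replaces $\ep$ by $1/\ep$, and gives a perturbation of
degree at most $n=2d+1$. So we may assume $\ep\le1$. After the substitution
$(x,y)\to(\sqrt\ep\,x,\ep y)$ the foliation is given by
\begin{equation}\label{field}
\dot x=(1+\ep)y-1-x^2+p,\qquad \dot y=-2x(1-\ep y)+q,
\end{equation}
and $\bar\Pi=\{x^2\le y\le1/\ep\}$. Here $\mu=(p,q)$ is a pair of real
polynomials of degree at most $n$, and $\mu\to0$ as $\delta\to0$. From now on
$\mu$ is a free parameter, with the Euclidean norm of its coefficients.

The family \eqref{field} makes sense for $\ep=0$ too. Put
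\[
\phi(t)=\frac{1-e^{-\ep t}}{\ep}\qquad(\phi(t)=t\text{ if }\ep=0),
\]
an entire function of $(t,\ep)$. For $\mu=0$ and $\ep\in[0,1]$ there is a
first integral $(y-x^2)e^{-t}$, where $y=\phi(t)$. The region
$x^2<y<1/\ep$ consists of the nondegenerate center $(0,1/(1+\ep))$ and of
closed orbits around it.

\subsection{Two regular holonomy maps}
Recall that a compact path in a complex leaf, free of singular points, defines
a holonomy map between transversals at its ends. This map is holomorphic in
the initial point and the parameters, and small deformations of the path do
not change it.

For $\Re y>0$ put $x=\xi\sqrt y$ and divide the field by $\sqrt y$. We get
\begin{equation}\label{chart}
\begin{aligned}
\dot\xi&=(1-\xi^2)\Big(1+\ep-\frac\kappa y\Big)
 +\frac py-\frac{\xi q}{2y^{3/2}},\\
\dot y&=-2\xi(\kappa-\ep y)+\frac q{\sqrt y},
\end{aligned}
\end{equation}
where $\kappa=1$ and $p,q$ are evaluated at $(\xi\sqrt y,y)$. The substitution
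$y\to r^2y$, $r>0$, preserves the form of \eqref{chart}. It replaces
$\kappa=1$ by $\kappa=r^{-2}$, and $\mu$ by
\[
\mu_r=\big(r^{-2}p(rx,r^2y),\ r^{-3}q(rx,r^2y)\big).
\]
Let $\gamma$ be the path in the $\xi$-plane which runs along $[0,\frac12]$ and
then along the upper half of the circle $|\xi-1|=\frac12$ to $\xi=\frac32$.

\begin{proposition}\label{pr:scale}
There are $c>0$ and a function $V(\ep,\kappa,\mu)$, analytic near the compact
set $\{0\le\ep\le1,\ |\kappa-\ep|\le c,\ \|\mu\|\le c\}$, with the following
property. If $(\ep,r^{-2},\mu_r)$ lies in this set, then the leaf of
\eqref{field} through $(\xi,y)=(\frac32,r^2)$, followed backwards over
$\gamma$, arrives at $\xi=0$ with $y=r^2V(\ep,r^{-2},\mu_r)$.
\end{proposition}

\begin{proof}
For $\kappa=\ep\in[0,1]$ and $\mu=0$ the line $y=1$ is invariant under
\eqref{chart}, and on it $\dot\xi=1-\xi^2\ne0$ over $\gamma$. For nearby
parameters let $V$ be the value at $\xi=0$ of the solution $y(\xi)$ with
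$y(\frac32)=1$. Compactness of $[0,1]$ gives $c$, and the substitution gives
the formula.
\end{proof}

Next, let $\mu=0$ and consider the arc of the parabola from
$(\xi,y)=(1,\phi(100))$ to the origin. It contains no singular point and
depends continuously on $\ep\in[0,1]$. Let $R$ be its holonomy from the line
$y=\phi(100)$, with coordinate $\xi$, to the axis $x=0$, with coordinate $y$.
By compactness there is $\rho>0$ such that, for all $\ep\in[0,1]$, the map $R$
is univalent on $|\xi-1|<2\rho$ and satisfies $|R|<\frac14$ there. We fix a
number $T$, depending only on $n$, with
\begin{equation}\label{T}
T\ge200,\qquad 1/T<c,\qquad e^{-(T-101)/6}<\rho .
\end{equation}

\section{The Dulac maps, where $\ep>0$ is fixed and $\|\mu\|$ is small}

From now on $\ep\in(0,1]$, and $\|\mu\|$ is below a threshold which may depend
on $\ep$. The symbol $o(1)$ refers to $\mu\to0$ with $\ep$ fixed. A
holomorphic function is called real if it commutes with conjugation.

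\subsection{A logarithmic chart}
For $\mu=0$ the line $y=1/\ep$ is the stable separatrix of the saddle
$(\xi,y)=(1,1/\ep)$. By (A) the perturbed separatrix is a graph
$y=\psi(\xi)/\ep$ near $\xi=1$, with $\psi$ real. The unperturbed line has no
singular point with $0<|\xi-1|<2$. Hence $\psi$ continues along radii to a
neighborhood of the disc $|\xi-1|\le\frac32$, and tends to $1$ uniformly there
as $\mu\to0$. Introduce $t$ by
\[
y=\psi(\xi)\,\phi(t).
\]

\begin{proposition}\label{pr:model}
In the variables $(\xi,t)$ the system is real and has the form
\begin{equation}\label{model}
\dot\xi=(1-\xi^2)(1-z(t))+o(1),\qquad \dot t=-2\xi+o(1),
\end{equation}
uniformly for $|\xi-1|\le\frac32$, $\Re t\ge1$. Here $z(t)=1/\phi(t)-\ep$
satisfies $|z(t)|\le1/\Re t$.
\end{proposition}

\begin{proof}
Put $w=e^{-\ep t}=1-\ep y/\psi(\xi)$. On the compact bidisc
$|\xi-1|\le\frac32$, $|w|\le e^{-\ep}$, system \eqref{chart} gives the first
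equation and $\dot w=2\ep\xi w+o(1)$. The last error term vanishes on the
invariant curve $w=0$. By the Schwarz lemma it remains $o(1)$ after division
by $w$, which gives the second equation. Finally,
$|z|=\ep/|e^{\ep t}-1|\le\ep/(e^{\ep\Re t}-1)\le1/\Re t$.
\end{proof}

\subsection{Continuation of the Dulac map}
We take first $\xi$ and then $t$ as the independent variable.

\begin{proposition}\label{pr:lift}
If $\Re t\ge101$, then $\gamma$ lifts to a path $(\xi,\tau(\xi,t))$ in the
leaf through $(0,t)$. The function $\tau$ is holomorphic in $t$, and
\begin{equation}\label{lift}
|\tau(\xi,t)-t-\log(1-\xi^2)|<\tfrac1{10}.
\end{equation}
Here the logarithm is continued along $\gamma$. Its imaginary part stays in
$[-\pi,0]$, and its final value is $\log\frac54-i\pi$.
\end{proposition}

\begin{proof}
On $\gamma$ we have $|1-\xi^2|\ge\frac34$, $|2\xi|\le3$ and
$\Im(1-\xi^2)\le0$. As long as $\Re\tau\ge100$, \eqref{model} gives
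\[
\Big|\frac{d\tau}{d\xi}+\frac{2\xi}{1-\xi^2}\Big|\le\frac4{99}+o(1).
\]
The length of $\gamma$ is less than $2.1$, so \eqref{lift} holds. In turn
\eqref{lift} keeps $\Re\tau>\Re t-\frac12>100$, so the lift exists over all of
$\gamma$.
\end{proof}

Put $B=\{|\xi-1|\le\frac12\}$ and $S=\{t:|\Im t|<\Re t-100\}$.

\begin{proposition}\label{pr:integral}
System \eqref{model} has a first integral $F$, holomorphic near $B\times S$,
such that uniformly on $B\times S$
\begin{equation}\label{contract}
|F(\xi,t)-1|\le e^{-|t-100|/6}+o(1).
\end{equation}
For real $t$, the value $F(\xi,t)$ is real if and only if $\xi$ is real.
\end{proposition}

\begin{proof}
For $\xi\in B$ and $\Re t\ge100$ we have
\[
\frac{d\xi}{dt}=m\,(\xi-1)+o(1),\qquad m=\frac{\xi+1}{2\xi}(1-z),\qquad
|m-1|\le\frac12+\frac3{200}.
\]
Move from $t\in S$ to $100$ along the straight segment, with arc length
$\sigma$. The velocity is $-e^{i\alpha}$ with $|\alpha|<\pi/4$, and
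$\Re(e^{i\alpha}m)>0.7-0.52>\frac16$. Therefore, where $\xi\ne1$,
\[
\frac{d}{d\sigma}|\xi-1|\le-\frac16|\xi-1|+o(1).
\]
So a solution which starts in $B$ stays in $B$, and its final value $F(\xi,t)$
satisfies \eqref{contract}. This value is holomorphic in the initial data. It
is locally constant on leaves, because each solution is holomorphic in a
convex neighborhood of its segment. For real $t$ we are solving a real
equation on a real interval. By uniqueness, a solution which is real at one
end is real at the other.
\end{proof}

For small $\mu$ the holonomy $R$, now taken from the transversal $t=100$, is
real and univalent on $|\xi-1|<\rho$, and $|R|<\frac13$. In particular it
takes real values only at real points. Consider the half-strip
\[
\Sigma=\{t:\ \Re t>T-\tfrac12,\ -1<\Im t<5\}.
\]
Its width is less than $2\pi$, so $\phi$ is injective on it. Let $t\in\Sigma$
and let $\xi$ lie on the half circle of $\gamma$. By \eqref{lift},
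$\Re\tau>T-1$ and $|\Im\tau|<9$. Hence $(\xi,\tau)\in B\times S$, and
$|F(\xi,\tau)-1|<\rho$ by \eqref{T} and \eqref{contract}. We can thus define
\begin{equation}\label{dulac}
\dul_1(y)=R\big(F(\xi,\tau(\xi,t))\big),\qquad y=\psi(0)\phi(t),\quad
t\in\Sigma .
\end{equation}
Since $F$ is a first integral, \emph{the value does not depend on the choice
of $\xi$ on the half circle}. The function $\dul_1$ is holomorphic and
bounded. The choice $\xi=\frac12$ gives a path in a leaf from $(x,y)=(0,y)$ to
$(0,\dul_1(y))$. For real $t$ this path is a forward orbit of \eqref{field},
so $\dul_1$ is the Dulac map of the right saddle.

\begin{remark}\label{rem:zero}
If $\mu=0$, then $\psi=1$ and the terms $o(1)$ are absent. The construction
then applies to $\ep=0$ as well, and the path just described depends
continuously on $(t,\ep)\in\Sigma\times[0,1]$.
\end{remark}

\subsection{The real locus of the Dulac map}
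Put $G(t)=\tau(\frac32,t)$. By \eqref{lift} and Cauchy's inequality,
$|G'-1|\le\frac1{10}$ for $\Re t\ge T$. So for $a\ge T$ the function
$b\mapsto\Im G(a+ib)$ is strictly increasing. By \eqref{lift} it has a zero
$\beta(a)\in(3,4)$, and $\beta$ is continuous. With $s_1=\psi(0)/\ep$, put
\[
U_1=\big\{s_1(1-e^{-\ep(a+ib)}):\ a\ge T,\ 0\le b\le\beta(a)\big\}\cup\{s_1\}.
\]
Polar coordinates at $s_1$ show that $U_1$ is a closed Jordan domain, namely a
curvilinear sector with vertex $s_1$ and opening less than $4$. It is bounded
by a circular arc $A_1$ (where $a=T$), a real segment $I_1$ (where $b=0$) and
a curve $C_1$ (where $b=\beta(a)$). We include $s_1$ in $I_1$ and in $C_1$.

\begin{proposition}\label{pr:real}
The function $\Im\dul_1$, extended by zero at $s_1$, is continuous on $U_1$.
Its zero set in $U_1$ is exactly $I_1\cup C_1$.
\end{proposition}

\begin{proof}
Let $t=a+ib$. If $b=0$ take $\xi=\frac12$ in \eqref{dulac}, and if
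$b=\beta(a)$ take $\xi=\frac32$. In both cases $\xi$ and $\tau$ are real, so
$\dul_1$ is real.

Let $0<b<\beta(a)$. Then $\Im\tau(\frac32,t)<0$. Also
$\Im\tau(\frac12,t)>0$, because a non-real solution of the real equation over
$[0,\frac12]$ never becomes real. Hence $\tau(\xi,t)$ is real at some interior
point $\xi$ of the half circle. As this $\xi$ is not real, neither is
$F(\xi,\tau)$, by Proposition \ref{pr:integral}. So $\dul_1$ is not real.

Finally, $\Im\dul_1$ is bounded and harmonic, and its boundary values extend
continuously by zero at $s_1$. By the maximum principle with one exceptional
boundary point, it equals the solution of the Dirichlet problem with these
values. That solution is continuous on $U_1$.
\end{proof}

The reflection $x\to-x$, combined with time reversal, preserves the form of
\eqref{field}. It therefore gives $\dul_2,s_2,U_2,A_2,I_2,C_2$ for the left
saddle, with the same properties. The map $\dul_2$ follows backward orbits.

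\section{The zeros of the displacement map}

Put $f=\dul_1-\dul_2$, $g=\Im\dul_1-\Im\dul_2$, and
\begin{gather*}
K=U_1\cap U_2,\qquad L=\big(\phi(T+1),\,\min(s_1,s_2)\big),\\
E=\{y\in\partial K:\ g(y)\ne0\}.
\end{gather*}
The function $g$ is continuous on the compact set $K$ and harmonic in its
interior. The complement of $K$ is connected, being the union of the exteriors
of two Jordan curves. For small $\mu$ the interval $L$ lies inside both $I_1$
and $I_2$. So $f$ is real on $L$, and near each point of $L$ the set $K$
coincides with the closed upper half-plane.

\begin{proposition}\label{pr:tame}
The sets $K$ and $E$, for all $\ep\in(0,1]$ and all $\mu$ small enough in
terms of $\ep$, form tame collections.
\end{proposition}

\begin{proof}
By its definition, $C_1\setminus\{s_1\}$ is obtained by following backwards
over $\gamma$ the leaves through the real points $(\xi,y)=(\frac32,r^2)$,
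where
\[
r^2=\psi(\tfrac32)\,\phi\big(G(a+i\beta(a))\big),\qquad a\ge T .
\]
These $r>0$ fill an interval $J$. By \eqref{lift}, $G(a+i\beta(a))>T$. Since
$1/\phi=\ep+z$, we get
\[
\ep-o(1)\le r^{-2}\le\ep+1/T+o(1)\qquad(r\in J).
\]
Thus $|r^{-2}-\ep|\le c$. Moreover, for fixed $\ep$ the interval $J$ stays in
a compact part of $(0,\infty)$, so $\|\mu_r\|\le c$ for small $\mu$. By
Proposition \ref{pr:scale}, $C_1$ is the closure of
\[
\{r^2V(\ep,r^{-2},\mu_r):\ r\in J\}.
\]
Taking $\ep$, $\mu$ and the two ends of $J$ as independent parameters, we see
that the curves $C_1$ form a tame collection. So do all segments and all
circular arcs, and hence the curves $\partial U_1$. Now $U_1$ is the closure
of a component of $\bbC\setminus\partial U_1$, and likewise for $U_2$. By (C)
the sets $K$ and $\partial K$ form tame collections.

It remains to describe the zeros of $g$ on $\partial K$. Put $A=A_1\cup A_2$.
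At a point of $\partial K\setminus A$ one of the functions $\Im\dul_j$
vanishes, so $g=0$ if and only if both do. By Proposition \ref{pr:real}, the
zeros of $g$ on $\partial K\setminus A$ are cut out by
$(I_1\cup C_1)\cap(I_2\cup C_2)$.

On $A$ the Dulac maps are regular holonomies. Indeed, the paths of Remark
\ref{rem:zero} with $t\in[T,T+4i]$ and $\ep\in[0,1]$ form a compact family.
They avoid the singular points, and the leaves are transverse to $x=0$ at
their ends. The holonomy of \eqref{field} along them, with initial point
$(0,\phi(t))$, is a function $h_1(t,\ep,\mu)$ holomorphic near
$\Omega\times[0,1]\times\{\|\mu\|\le c'\}$. Here $c'>0$, and
$\Omega\subset\Sigma$ is a closed rectangle containing $[T,T+4i]$ in its
interior. The left saddle gives $h_2$ in the same way. For fixed $\ep$ and
$\mu\to0$ we have $A\subset\phi(\Omega)$, and the paths defining $\dul_j$ on
$A$ are uniformly close to the paths above. Hence
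$\dul_j(\phi(t))=h_j(t,\ep,\mu)$ when $\phi(t)\in A$, $t\in\Omega$. So the
zeros of $g$ on $\partial K\cap A$ are cut out by
\[
\{\phi(t):\ t\in\Omega,\ \Im(h_1-h_2)(t,\ep,\mu)=0\}.
\]
These sets form a tame collection too, and the claim for $E$ follows.
\end{proof}

\begin{proposition}\label{pr:count}
If $E$ has $M$ connected components, then $f$ has at most $M+1$ isolated zeros
in $L$.
\end{proposition}

\begin{proof}
Suppose that $f$ has $k+1$ isolated zeros in $L$. Between any two of them $f'$
takes both signs. So there are points $y_1<\dots<y_k$ in $L$ at which $f'$ is
nonzero with alternating signs. Since $g(y_j+i\eta)=\eta f'(y_j)+O(\eta^2)$, a
short open vertical segment above $y_j$ lies in a component $W_j$ of
$K\setminus\{g=0\}$, on which $g$ has the sign of $f'(y_j)$.

Each $W_j$ meets $\partial K$. Otherwise it would be a bounded open set with
$g=0$ on its boundary, contrary to the maximum principle. Thus each $W_j$
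contains a component of $E$. To get $k\le M$ it suffices to show that the
$W_j$ are distinct.

Suppose that $W_j=W_l$ with $j<l$, and say $g>0$ there. Then $j+1<l$. By
Proposition \ref{pr:tame} and (C), $K$ is locally path connected. So there is
a simple arc from $y_j$ to $y_l$ which lies in $W_j$ except for its ends.
Together with $[y_j,y_l]$ it forms a Jordan curve in $K$ on which $g\ge0$. The
complement of $K$ is connected and unbounded, so it lies outside this curve.
Hence the inside lies in $K$, and $g\ge0$ there by the maximum principle. The
points just below $y_{j+1}$ are not in $K$, so the points just above $y_{j+1}$
are inside the curve. But $g<0$ at these points, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

For $\ep\in[0,1]$ let $\Delta_\ep$ be the closed region bounded by the
unperturbed orbit through $(0,\phi(T+1))$. The union of the sets
$\Delta_\ep\times\{\ep\}$ is compact and consists of periodic orbits and
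nondegenerate centers. Apply (B), with parameters $(\ep,\mu)$, and take a
finite cover. We obtain $M_0$ such that at most $M_0$ limit cycles meet
$\Delta_\ep$, for all $\ep\in[0,1]$ and all small $\mu$.

Now fix $\ep\in(0,1]$ and a thin convex neighborhood $\mathcal N$ of
$\bar\Pi$. For small $\mu$ the singular points in $\mathcal N$ are two saddles
and one point of index $1$, which lies in $\Delta_\ep$. Let
$\Gamma\subset\mathcal N$ be a limit cycle disjoint from $\Delta_\ep$. By the
index formula $\Gamma$ surrounds the point of index $1$, and hence all of
$\Delta_\ep$. So it contains a point $(0,y)$ with $y>\phi(T+1)$.

If $y=s_1$, the forward orbit of this point tends to the right saddle. If
$y>s_1$, it passes that saddle above the stable separatrix and leaves
$\mathcal N$ along the upper unstable separatrix. Therefore $y<s_1$. In the
same way $y<s_2$, and so $y\in L$.

The points $(0,\dul_1(y))$ and $(0,\dul_2(y))$ lie on $\Gamma$ and on the
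transversal segment $\{x=0,\ |y|<\frac13\}$. A closed orbit meets such a
segment at most once, so $f(y)=0$. Conversely, every zero of $f$ in $L$ gives
a closed orbit. As $\Gamma$ is a limit cycle, $y$ is an isolated zero.
Distinct cycles give distinct zeros.

By Proposition \ref{pr:tame} and (C), the number of components of $E$ is at
most a constant $M_1$, independent of $\ep$ and $\mu$. Proposition
\ref{pr:count} now gives
\[
Z(\ep)\le M_0+M_1+1 ,
\]
and both constants depend only on $n=2d+1$. \qed

\begin{thebibliography}{99}

\bibitem{ale} G.~Alessandrini, \emph{Critical points of solutions of elliptic
equations in two variables}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
\textbf{14} (1987), 229--256.

\bibitem{bklnz} G.~Binyamini, A.~Kiro, A.~Logunov, D.~Novikov and D.~Zakharov,
\emph{Estimating the number of real zeros of linear combinations of radicals
of polynomials}, arXiv:2609.02871.

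\bibitem{bg} M.~Bobie\'nski and L.~Gavrilov, \emph{Finite cyclicity of
quadratic slow-fast Darboux systems with a two-saddle loop}, arXiv:1307.4121
(the version referred to here). Published as \emph{Finite cyclicity of
slow-fast Darboux systems with a two-saddle loop}, Proc. Amer. Math. Soc.
\textbf{144} (2016), 4205--4219.

\bibitem{bmn} M.~Bobie\'nski, P.~Marde\v si\'c and D.~Novikov,
\emph{Pseudo-abelian integrals on slow-fast Darboux systems}, Ann. Inst.
Fourier \textbf{63} (2013), 417--430.

\bibitem{vdd} L.~van den Dries, \emph{Tame topology and o-minimal structures},
London Math. Soc. Lecture Note Ser. 248, Cambridge Univ. Press, 1998.

\bibitem{dm} L.~van den Dries and C.~Miller, \emph{Geometric categories and
o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{fp} J.-P.~Fran\c coise and C.~C.~Pugh, \emph{Keeping track of limit
cycles}, J. Differential Equations \textbf{65} (1986), 139--157.

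\bibitem{gab} A.~M.~Gabrielov, \emph{Projections of semianalytic sets}, Funct.
Anal. Appl. \textbf{2} (1968), 282--291.

\bibitem{gav1} L.~Gavrilov, \emph{On the number of limit cycles which appear
by perturbation of Hamiltonian two-saddle cycles of planar vector fields},
Bull. Braz. Math. Soc. \textbf{42} (2011), 1--23; arXiv:0906.4363.

\bibitem{gav2} L.~Gavrilov, \emph{On the number of limit cycles which appear
by perturbation of two-saddle cycles of planar vector fields}, Funct. Anal.
Appl. \textbf{47} (2013), 174--186.

\bibitem{huz} R.~Huzak, \emph{Finite cyclicity of the contact point in
slow-fast integrable systems of Darboux type}, Electron. J. Differential
Equations \textbf{2020}, No.~90, 1--15.

\bibitem{ily} Yu.~S.~Ilyashenko, \emph{Finiteness theorems for limit cycles},
Transl. Math. Monogr. 94, Amer. Math. Soc., 1991.

\bibitem{mm} J.-F.~Mattei and R.~Moussu, \emph{Holonomie et int\'egrales
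premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 469--523.

\bibitem{oai} OpenAI, \emph{Uniform bounds for planar polynomial limit
cycles}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{pet} G.~S.~Petrov, \emph{The Chebyshev property of elliptic
integrals}, Funct. Anal. Appl. \textbf{22} (1988), 72--73.

\bibitem{rous} R.~Roussarie, \emph{Bifurcations of planar vector fields and
Hilbert's sixteenth problem}, Progr. Math. 164, Birkh\"auser, 1998.

\end{thebibliography}
\end{document}
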